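# Multi-Agent Calibrated Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism is calibrated (Doval and Smolin, 2025) if it stays incentive compatible once each agent learns how her reports determine her allocation, and hence something about a state known to the designer. With one agent, the optimum is found by concavification. We show that with two agents no finite procedure can take its place. For a revenue-maximizing seller with one good, two bidders, and finitely many types and states, it is undecidable whether a given revenue is attainable. Every optimal auction may need infinitely many signals and be impossible to run on a computer. Up to affine maps, the sets of optimal outcomes are exactly the nonempty, effectively closed, compact convex sets. We also identify what remains solvable. Finite linear programs approximate all calibrated outcomes, and they solve the two-bidder revenue problem exactly when types are independent of the state. When agents can be rematched across many copies of the market, calibrated outcomes converge to those of generalized two-stage mechanisms, whose value we express through single-agent concavifications.

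## 1 Introduction

An advertising exchange runs the same auction again and again, and the auction draws on data that bidders do not see. A bidder who returns often enough finds out how frequently each bid wins and what it costs, and this tells her something about the data. Doval and Smolin (2025), henceforth DS, call a mechanism *calibrated* if participation and truthful reporting survive this inference. They solve the single-agent problem: the designer discloses a belief, offers a menu that depends only on that belief, and picks the disclosure by concavification. For several agents they introduce a relaxation, *generalized two-stage mechanisms*, and ask when it is exact. They single out the multi-agent case as the main one left open.

An example shows what a second agent changes. A platform assigns two workers to day or night shifts, and each can stay home for a payoff of $0$. Table 1 lists the platform's needs and the workers' payoffs.

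| State | Probability | The platform needs | Worker 1 (day, night) | Worker 2 (day, night) |
|---|---|---|---|---|
| $L$ | $1/3$ | worker 1 alone, at night | $(-1,-1)$ | $(-1,-1)$ |
| $H$ | $2/3$ | both, on the same shift | $(1,1)$ | $(1,-1)$ |

*Table 1: Staffing needs and payoffs.*

In state $L$, worker 1 learns that she always works nights. She accepts this only if the same schedule also arises often enough in state $H$. So suppose that in state $H$ the platform picks the shift by a coin toss and shows the result only to worker 1. Both workers are then willing to participate, and this is a generalized two-stage mechanism. It is not calibrated. If the coin says night, worker 2 learns from experience that she too always works nights, and she quits. The same reasoning shows that no calibrated mechanism always meets the platform's needs.

With two workers of each kind the difficulty disappears. In state $H$, the platform puts a randomly chosen worker of the first kind permanently on nights and the other on days. It rotates the workers of the second kind between them.

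The example displays the force behind our results. When an agent dislikes her terms in one state, the designer must *cover* them by offering the same terms in a state where she likes them. This constrains the other agent's terms in the second state, and those may need cover in turn. In the example the chain breaks after one step. We show that in an auction it can continue forever and can carry out any computation.

In Section 2, we set out the model. Theorem 1 shows that an optimal calibrated mechanism exists and that finite linear programs approximate the set of calibrated outcomes. In Section 3, we solve the relaxation. Theorem 2 shows that generalized two-stage mechanisms need only finitely many signals and can be analyzed one agent at a time.

Section 4 contains the main result. Theorem 3 shows that any closed set whose complement a program can list appears as the set of menus that optimal two-bidder auctions can offer in a designated state. As a consequence, no algorithm decides whether the relaxation attains the calibrated value. The theorem holds when the seller maximizes revenue. It also holds when types are independent of the state, if the seller may care about who wins. Proposition 1 marks the boundary: with both revenue maximization and independence, the two-bidder problem is a finite linear program.

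Section 5 gives the question of DS a positive answer in thick markets. Theorem 4 shows that with $m$ agents in each role and rematching, calibrated outcomes converge to generalized two-stage outcomes at rate $1/m$.

**Related Literature.** The framework is that of DS. They note that the relaxation can be strict, and they solve a class of regular auctions in which full disclosure is optimal. Bergemann et al. (2022) and Du et al. (2025) study a different constraint, the calibration of click-through estimates within a fixed auction format.

In private persuasion, Arieli et al. (2021) show that feasible joint distributions of beliefs have extreme points with infinite support. Arieli, Babichenko, and Sandomirskiy (2023) relate the sender's problem to optimal transport. In that work the objective is a general function of the beliefs. Here all primitives are finite, and beliefs are linked by competition for one good. Our chain of signals with geometrically falling probabilities resembles the one in Rubinstein (1989).

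Optimal mechanisms can be hard to compute with several goods (Daskalakis, Deckelbaum, and Tzamos, 2014), and an informed seller faces a problem of that kind (Daskalakis, Papadimitriou, and Tzamos, 2016). With finitely many types, those problems are still finite linear programs. The simulation of machines by piecewise affine maps is classical (Moore, 1990; Koiran, Cosnard, and Garzon, 1994). Our contribution is to show that an optimal auction can be forced to perform it.

Our positive results build on Myerson (1981), Border (2007), and Kamenica and Gentzkow (2011). Theorem 4 shares with Jackson and Sonnenschein (2007) the idea of relaxing a constraint by linking copies of a problem.

## 2 Calibrated Mechanisms

**Primitives.** A designer (he) faces $N$ agents (she). He alone knows the state, which is drawn from a finite set $\Omega$ with full-support prior $\mu_0$. Agent $i$ has a type in a finite set $\Theta_i$. Given $\omega$, types are independent, with full-support distributions $f_i(\cdot|\omega)$. Agent $i$'s allocation lies in a finite set $A_i$ that contains an outside option $\emptyset$. Payoffs are $u_i(a_i,\theta_i,\omega)$ for agent $i$ and $w(a,\theta,\omega)$ for the designer. The data are *rational* if all these probabilities and payoffs are.

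Feasible allocation profiles form a set $F\subseteq\prod_iA_i$ in which every $a_i$ occurs. We assume that any agent can be *excluded*: replacing one coordinate of a feasible profile by $\emptyset$ leaves it feasible. This holds when $F$ is the whole product, and it holds in auctions.

**Mechanisms.** A *rule* is a map $x:\Theta\to\Delta(F)$, where $\Theta=\prod_i\Theta_i$. A *mechanism* is a joint distribution of $(\omega,x)$ with marginal $\mu_0$. The designer draws the rule once, given the state, and then keeps it. What agent $i$ learns is her *interim rule* $r_i(x,\omega)\in\Delta(A_i)^{\Theta_i}$, given by
$$r_i(x,\omega)(a_i|\theta_i)=\sum_{\theta_{-i},\,a_{-i}}f_{-i}(\theta_{-i}|\omega)\,x(a_i,a_{-i}|\theta_i,\theta_{-i}).$$

**Calibration.** For an interim rule $s$, let $g_i(s,\omega)$ be the vector with entries
$$f_i(\theta|\omega)\big[u_i(s(\theta),\theta,\omega)-u_i(s(\theta'),\theta,\omega)\big],\qquad \theta\in\Theta_i,\quad \theta'\in\Theta_i\cup\{\emptyset\},$$
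where $s(\emptyset)$ is the outside option. Call $s$ *acceptable at* $\mu\in\Delta(\Omega)$ if $\sum_\omega\mu(\omega)g_i(s,\omega)\ge0$. This says that every type, after updating $\mu$ on her own type, is willing to participate and report truthfully.

**Definition 1** (Calibrated mechanisms; DS). A mechanism is *calibrated* if, for every $i$, the interim rule $s_i=r_i(x,\omega)$ is almost surely acceptable at the posterior $\Pr(\cdot|s_i)$.

Acceptability is linear in the belief. To verify Definition 1, it therefore suffices to check acceptability conditional on any signal that determines $s_i$.

The *outcome* of a mechanism is the distribution of $(a,\theta,\omega)$ under truthful reporting. Let $O_{\rm cal}$ be the set of calibrated outcomes and $W_{\rm cal}$ the designer's value over it. Let $W_{\rm My}$ be his value in the Myersonian benchmark, which requires only $\mathbb E[g_i(s_i,\omega)]\ge0$.

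**Theorem 1** (Existence and approximation). *The set $O_{\rm cal}$ is compact and convex. There is a constant $C$ such that, for each integer $n\ge1$, some polytope $O_n\supseteq O_{\rm cal}$ has the following property. Every point of $O_n$ is within $C/n$ of the outcome of a calibrated mechanism that gives each agent $i$ at most $1+n^{|\Omega|+|\Theta_i||A_i|}$ interim rules. For rational data, $C$ and $O_n$ can be computed.*

The proof is in Appendix A. Thus $W_{\rm cal}$ can be computed to any accuracy. The bound on the number of interim rules grows with the accuracy, whereas with a single agent $|\Omega|$ of them suffice for an exact optimum (DS, Corollary 1).

## 3 Generalized two-stage mechanisms

**Definition 2** (Generalized two-stage mechanisms; DS). A *generalized two-stage mechanism* is a joint distribution of $(\omega,x,z_1,\dots,z_N)$ with marginal $\mu_0$, together with an interim rule $\sigma_i(z_i)$ for each signal $z_i$. The rule $\sigma_i(z_i)$ must be acceptable at $\Pr(\cdot|z_i)$, and
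$$\mathbb E[r_i(x,\omega)\mid\omega,z_i]=\sigma_i(z_i).\tag{1}$$

DS take signals to be posteriors. This is equivalent. Given her posterior, an agent's signal is independent of the state, so averaging $\sigma_i$ over signals with the same posterior preserves both requirements.

Calibration asks that $r_i(x,\omega)=\sigma_i(z_i)$ hold realization by realization, while (1) lets the designer average over the other agents' signals. Writing $O_{\rm two}$ and $W_{\rm two}$ for the outcomes and value under Definition 2, we have $W_{\rm cal}\le W_{\rm two}\le W_{\rm My}$.

Let $Y=\Omega\times F^\Theta$ be the finite set of pairs of a state and a deterministic rule. Let $\bar w\in\mathbb R^Y$ give the designer's expected payoff at each pair. Let $D_i$ be the set of $\pi\in\Delta(Y)$ for which some $s$, acceptable at the marginal $\pi_\Omega$, satisfies
$$\sum_x\pi(\omega,x)\,r_i(x,\omega)=\pi_\Omega(\omega)\,s\quad\text{for all }\omega.$$
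Under such a $\pi$, agent $i$ faces the same acceptable menu in every state. For $w_i\in\mathbb R^Y$, define
$$V_i(\mu;w_i)=\max\{\pi\cdot w_i:\ \pi\in D_i,\ \pi_\Omega=\mu\}.$$
This is a linear program that involves only agent $i$'s incentives.

**Theorem 2** (Solving the relaxation). *The set $O_{\rm two}$ consists of the outcomes of those $\pi\in\bigcap_i\operatorname{conv}D_i$ with $\pi_\Omega=\mu_0$. Each is attained with deterministic rules and at most $|Y|$ signals per agent. Moreover,*
$$W_{\rm two}=\inf_{w_1+\dots+w_N=\bar w}\ \sum_{i=1}^N\big(\operatorname{cav}V_i(\cdot\,;w_i)\big)(\mu_0).$$

The proof is in Appendix B. The designer divides his objective among the agents, concavifies agent by agent, and takes the least favorable division. No description of feasible joint beliefs is needed. By Tarski's theorem, $W_{\rm two}$ is an algebraic number that can be computed exactly from rational data.

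## 4 Optimal Calibrated Auctions

An *auction* has one good and two bidders. Bidder $i$'s payoff is $q_iv_i(\theta_i,\omega)-t_i$, where $q_i$ indicates that she wins, $t_i$ is her payment, and $v_i\ge0$. As in DS (Section 4.3), the seller's payoff is $\sum_i\big(t_i+q_iw_i(\theta,\omega)\big)$. He *maximizes revenue* if $w_1=w_2=0$.

To keep allocations finite, we represent payments by lotteries over $\{-K,0,K\}$, where $K$ exceeds all values. We write $q_i(\theta_i)$ and $t_i(\theta_i)$ for the winning probability and expected payment under an interim rule.

### 4.1 Universality

A set $Z\subseteq\mathbb R^k$ is *effectively closed* if some program lists open boxes with rational corners whose union is the complement of $Z$. Examples include discs with rational parameters and the Cantor set.

**Theorem 3** (Universality). *There is an algorithm that takes a program for an effectively closed set $Z\subseteq[0,1]^k$ and returns an auction with rational data, a state $\omega_0$, a rational number $\overline W$, and a rational affine map $P:\mathbb R^{\Theta_2}\to\mathbb R^k$, with the following properties.*

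1. *$W_{\rm two}=\overline W$.*
2. *A distribution $\lambda$ on $\mathbb R^k$ is the distribution of $P(q_2)$ in state $\omega_0$, under some calibrated mechanism with payoff $\overline W$, if and only if $\lambda(Z)=1$.*
3. *Every calibrated mechanism with payoff $\overline W$ gives each bidder infinitely many interim rules.*

*The auction can be required to lie in either one of two classes:*

- **(R)** *The seller maximizes revenue.*
- **(I)** *Types are uniform and independent of the state, and only one type of each bidder has a value that depends on the state. In this case also $W_{\rm My}=\overline W$.*

The proofs of all results in this section are in Appendix C. We draw three consequences and then sketch the argument.

**Corollary 1** (Undecidability). *In each of the classes (R) and (I), no algorithm decides from rational data whether $W_{\rm cal}=W_{\rm two}$, and none decides whether $W_{\rm cal}$ is at least a given rational number. In class (I), none decides whether $W_{\rm cal}=W_{\rm My}$.*

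Hence no checkable condition on primitives is both necessary and sufficient for the relaxation to be exact, or for calibration to be costless.

Say that a program with access to fair coin tosses *runs* a mechanism if, given the state, it almost surely prints rational vectors $x^1,x^2,\dots$ with $\|x^n-x\|\le2^{-n}$, where $x$ is distributed as the mechanism prescribes.

**Corollary 2** (Optimal auctions that cannot be run). *Each class contains an auction with rational data in which no program runs any optimal calibrated mechanism.*

**Corollary 3** (Optimal outcomes). *A nonempty subset of $\mathbb R^k$ is a rational affine image of the set of optimal calibrated outcomes of some auction with rational data if and only if it is compact, convex, and effectively closed. The auction can be taken in either class.*

In the Myersonian benchmark the optimal outcomes form a polytope, and under Definition 2 they form a semialgebraic set. Under calibration, their affine images have no structure beyond what Theorem 1 implies.

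**Proof sketch for Theorem 3.** The proof has three steps.

First, we encode a machine in a vector $y$ of registers. Each instruction is an affine map $T_e$ that acts coordinate by coordinate. A wrong instruction pushes some register out of range. Started from input $p$, the machine can continue forever exactly when $p\in Z$.

Second, we store a vector $y_i$ in bidder $i$'s winning probabilities. The seller attains $\overline W$ only by awarding the good to a bidder with the highest virtual value. He is free to break ties, but what one bidder gains the other loses. We choose the primitives so that this trade-off reads $y_2=T_ey_1$ in a state labelled $e$, and $y_2=y_1$ in a further *copy* state.

Third, we create the need for cover. Attaining $\overline W$ requires that two particular types of each bidder be ranked correctly at her posterior. For bidder 2 the ranking is wrong in $\omega_0$ and in the states $e$, and right in the copy state. For bidder 1 it is wrong in the copy state and right in the states $e$. So bidder 2's vector in $\omega_0$ must also appear in the copy state. There it becomes bidder 1's vector, which must also appear in some state $e$. That gives bidder 2 the machine's next configuration, and the argument repeats.

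### 4.2 A solvable class

Class (R) lets the state shift the distribution of types, and class (I) lets the seller care about who wins. With two bidders, one of these features is needed.

**Proposition 1** (Revenue maximization with independent types). *Consider an auction with rational data in which the seller maximizes revenue and types are independent of the state. Then some optimal calibrated mechanism uses finitely many interim rules. It is obtained from a finite linear program that can be computed from the data.*

Values may depend on the state in any way, and no regularity is assumed. The reason for the result is that each bidder's share of the good can be rounded to a finite grid, using one common random number, without violating feasibility.

## 5 Microfoundation in Thick Markets

We now show that Definition 2 describes what calibration allows when the designer can rotate partners, as he did in the introduction.

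**Replicas.** The *$m$-replica* has $m$ agents in each role $i$ and a single state, and all types are independent given the state. The designer draws a hidden random variable once. Given that variable and the state, each play of the mechanism draws a partition of the agents into $m$ groups, with one agent per role, and a rule for each group. This draw does not depend on the reports.

An agent observes only her own allocations. Her interim rule is therefore the average of $r_i(x,\omega)$ over plays, where $x$ is her group's rule. The mechanism is calibrated if each agent's interim rule is acceptable at the posterior it induces. Let $O^m_{\rm cal}$ be the resulting set of outcomes in a uniformly chosen group.

**Theorem 4** (Thick markets). *For all $m$, $O^m_{\rm cal}\subseteq O_{\rm two}$. There is a constant $C'$ such that, for all $m$, every point of $O_{\rm two}$ is within $C'/m$ of $O^m_{\rm cal}$.*

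The proof is in Appendix D. Each agent keeps one signal permanently and is rotated across partners, so her own experience performs the averaging in (1). Because Theorem 2 bounds the number of signals, integer problems affect only a bounded number of groups.

## 6 Conclusions

With two agents, hiding information from one constrains what the other learns. In an auction this interaction can encode arbitrary computation, which rules out a general exact analogue of the single-agent solution. The designer can still come arbitrarily close to the optimum with finitely many signals. In a thick market his problem reduces to single-agent ones.

Theorem 3 concerns exact optimality. Its auctions contain exact ties in virtual values, and when $Z$ is empty the shortfall from $\overline W$ may be very small. We do not know whether finitely many signals suffice for generic primitives, or whether Proposition 1 extends to three bidders.

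## Mathematical conventions

Statements about conditional distributions hold almost surely. Distances between outcomes are in total variation. "Increasing" and "decreasing" are meant weakly. We use four published results.

- **Tarski (1951).** The first-order theory of the ordered field of real numbers has effective quantifier elimination.
- **Minsky (1967).** Any program can be effectively translated into a *counter machine*. Such a machine has finitely many control states and finitely many counters in $\{0,1,\dots\}$. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not.
- **Kreisel and Lacombe (1957).** Some nonempty effectively closed subset of $[0,1]$ contains no computable number.
- **Border (2007).** With independent finite types, nonnegative $(q_1,q_2)$ are the winning probabilities of some rule if and only if, for all $S_1\subseteq\Theta_1$ and $S_2\subseteq\Theta_2$,
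$$\sum_i\sum_{\theta\in S_i}f_i(\theta)q_i(\theta)\le1-(1-f_1(S_1))(1-f_2(S_2)).$$

## A Omitted proofs from Section 2

*Proof of Theorem 1.* A mechanism is calibrated exactly when $\mathbb E[h(s_i)g_i(s_i,\omega)]\ge0$ for every $i$ and every continuous $h\ge0$. These conditions are linear and weakly closed, and rules form a compact set. So $O_{\rm cal}$ is compact and convex.

**The polytope.** Cover $[0,1]^{|\Omega|+|\Theta_i||A_i|}$ by the closed grid cubes of side $1/n$. Keep those cubes $z$ that contain a pair $(\mu^z,s^z)$ with $s^z$ acceptable at $\mu^z$, and fix one such pair in each. For rational data, Tarski's theorem identifies the kept cubes.

Let $O_n$ consist of the outcomes of the distributions of $(\omega,x,z_1,\dots,z_N)$, with marginal $\mu_0$, in which each $z_i$ is a kept cube that contains $(\Pr(\cdot|z_i),r_i(x,\omega))$. By averaging, we may take $x$ to be a function of $(\omega,z_1,\dots,z_N)$. The constraints and the outcome are then linear in the probabilities of these tuples and in the products of those probabilities with $x$. Hence $O_n$ is a polytope, computable from rational data.

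Given a calibrated mechanism, let $z_i$ be the first cube that contains $(\Pr(\cdot|s_i),s_i)$. Then $\Pr(\cdot|z_i)$ is an average of beliefs from that cube. So $O_{\rm cal}\subseteq O_n$.

Now fix a distribution as above. Put $\varepsilon=\max\{\max_i|A_i|,\,1/\min_\omega\mu_0(\omega)\}/n$. We construct a calibrated mechanism whose outcome is within $4N\varepsilon$ of the given one. If $N\varepsilon\ge1$, excluding everyone suffices, so assume $N\varepsilon<1$.

**Correcting the interim rules.** Fix a realization and write $s_i=r_i(x,\omega)$. Let $x'$ draw from $x$ and then replace each $a_i\neq\emptyset$ by $\emptyset$ with probability $\big(1-s^{z_i}(a_i|\theta_i)/s_i(a_i|\theta_i)\big)^+$. Let $x^{(i)}$ exclude everyone except $i$, and give her each $a_i\ne\emptyset$ with probability $(1-N\varepsilon)(s^{z_i}-s_i)^+(a_i|\theta_i)/\varepsilon$. These probabilities sum to at most one.

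Replace $x$ by $(1-N\varepsilon)x'+\varepsilon\sum_ix^{(i)}$. Agent $i$'s interim rule becomes
$$\tilde s^{z_i}=(1-N\varepsilon)s^{z_i}+N\varepsilon\,\delta_\emptyset,$$
which is acceptable at $\mu^{z_i}$. The outcome moves by at most $2N\varepsilon$.

**Correcting the beliefs.** Let $\pi_i(\omega,z)=\Pr(\omega,z_i=z)$ and $\pi_i^*(\omega,z)=\Pr(z_i=z)\mu^z(\omega)$. These differ by at most $\Pr(z_i=z)/n$. In state $\omega$, make the following draws once.

- With probability $1-N\varepsilon$, use the corrected mechanism and give agent $i$ the label $z_i$. However, exclude her and remove her label with probability $\big(1-\pi_i^*(\omega,z_i)/\pi_i(\omega,z_i)\big)^+$. Her reports still enter the rule, so the other agents are unaffected.
- For each $i$, with probability $\varepsilon$, exclude all other agents. Give agent $i$ label $z$ and rule $\tilde s^z$ with probability $(1-N\varepsilon)(\pi_i^*-\pi_i)^+(\omega,z)/(\varepsilon\mu_0(\omega))$. These probabilities sum to at most one. With the remaining probability exclude her too.

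The probability of state $\omega$ and label $z$ is now $(1-N\varepsilon)\pi^*_i(\omega,z)$. So label $z$ induces the posterior $\mu^z$ and the interim rule $\tilde s^z$. Exclusion is acceptable at every belief, so the mechanism is calibrated. The outcome has moved by at most a further $N\varepsilon+N|\Omega|/n\le2N\varepsilon$. ∎

## B Omitted proofs from Section 3

*Proof of Theorem 2.* Take a generalized two-stage mechanism. Replace $x$ by a random deterministic rule with mean $x$. This preserves (1) and the outcome. Let $\pi$ be the distribution of $(\omega,x)$. By (1), the distribution of $(\omega,x)$ given $z_i$ lies in the compact set $D_i$. Hence $\pi\in\operatorname{conv}D_i$.

Conversely, let $\pi\in\bigcap_i\operatorname{conv}D_i$ have marginal $\mu_0$. By Carathéodory's theorem, $\pi=\sum_z\lambda_{iz}\pi_{iz}$ with $\pi_{iz}\in D_i$ and at most $|Y|$ terms. Draw $(\omega,x)$ from $\pi$. Independently across agents, send agent $i$ the signal $z$ with probability $\lambda_{iz}\pi_{iz}(\omega,x)/\pi(\omega,x)$. Given that signal, $(\omega,x)$ has distribution $\pi_{iz}$, so Definition 2 holds.

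Finally, consider the compact convex sets $\{\pi\in\operatorname{conv}D_i:\pi_\Omega=\mu_0\}$. The support function of the $i$th set at $w_i$ is $(\operatorname{cav}V_i(\cdot\,;w_i))(\mu_0)$. The sets intersect, because excluding everyone belongs to each. The support function of their intersection is therefore the closure of the infimal convolution of their support functions (Rockafellar, 1970, Corollary 16.4.1). That convolution is finite and convex, hence closed. ∎

## C Omitted proofs from Section 4

### C.1 Payments

Fix a bidder and a belief $\mu$, and drop the index $i$. Put
$$f(\theta|\mu)=\sum_\omega\mu(\omega)f(\theta|\omega),\qquad v(\theta|\mu)=\frac{\sum_\omega\mu(\omega)f(\theta|\omega)v(\theta,\omega)}{f(\theta|\mu)}.$$
Call $q$ *monotone* if $v(\theta|\mu)>v(\theta'|\mu)$ implies $q(\theta)\ge q(\theta')$. For a set of types $S$, let $\operatorname{Rev}(S)=f(S|\mu)\min_Sv(\cdot|\mu)$, with value $0$ if $S$ is empty. The next lemma is the finite version of Myerson's payment formula.

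**Lemma C.1.** *If $(q,t)$ is acceptable at $\mu$, then $q$ is monotone and the expected payment is at most $\int_0^1\operatorname{Rev}(\{q>\tau\})\,d\tau$. For every monotone $q$, some payments in $[0,K]$ make it acceptable and attain this bound.*

*Proof.* Adding the incentive constraints between two types gives monotonicity. Types with equal $q$ pay the same, and types with $q=0$ pay at most $0$.

Let $q^1<q^2<\cdots$ be the positive values of $q$, with payments $t^j$, and put $q^0=t^0=0$. Let $v^j$ be the lowest value among types with $q=q^j$. By monotonicity it is also the lowest value in $\{q\ge q^j\}$. That type's constraint gives $t^j-t^{j-1}\le v^j(q^j-q^{j-1})$, and summing gives the bound.

When these inequalities bind and types with $q=0$ pay nothing, the rule is a mixture of the posted prices $v^j$. Such a mixture is acceptable. ∎

In the mechanisms we construct, a payment $t$ is collected by charging $K$ with probability $t/K$, independently of everything else. An interim rule is then determined by $(q,t)$, and for fixed $t$ it is affine in $q$.

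### C.2 The machine

An *orbit* of maps $T_0,\dots,T_M$ is an infinite sequence in which each point is the image of the previous one under one of the maps.

**Lemma C.2.** *From a program for $Z$ one can compute $d>k$, a vector $y^0\in\{0,1\}^{d-k}$, and maps $T_0,\dots,T_M$ on $\mathbb R^d$ that act on each coordinate by one of*
$$y,\quad y+1,\quad y-1,\quad y/2,\quad 2y,\quad 2y-1,\quad 2y-2,\quad 3y-1,\tag{C.1}$$
*such that the following hold.*

1. *If $p\in Z$, then $(p,y^0)$ starts an orbit in $[0,1]^d$ that does not use $T_0$ and depends measurably on $p$.*
2. *If $(p,y^0)$ starts an orbit in $(-1,2)^d$, then $p\in Z$ and the points of the orbit are distinct.*
3. *The last coordinate, called the flag, is $0$ in $y^0$. The map $T_0$ applies $3y-1$ to the flag and fixes the other coordinates. Each other map fixes the flag and sends some point of $[0,1]^d$ into $[0,1]^d$.*

*Proof.* Consider a program that reads digit vectors $b_1,b_2,\dots\in\{0,1\}^k$. After reading $n$ of them, it runs the program for $Z$ for $n$ steps. It halts if the cube $\sum_{j\le n}2^{-j}b_j+[0,2^{-n}]^k$ lies inside a listed box, and otherwise it reads the next digit. This program runs forever exactly when $\sum_j2^{-j}b_j\in Z$, and in that case it reads infinitely often.

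Implement it as a counter machine with counters initially zero and with an extra instruction that branches on the next digit. Insert dummy control states so that every transition changes the control state.

The coordinates, or *registers*, are as follows.

- There are $k$ *data* registers, initially $p$.
- Each counter has a register that stores the count $c$ as $2^{-c}$.
- Each control state has a register equal to $1$ if that state is current and $0$ otherwise.
- There is a clock, initially $1$, and there is the flag.

Each transition gives a map $T_e$ with $e\ge1$. It subtracts $1$ from the register of its source, adds $1$ to the register of its target, and halves the clock. In addition:

- An increment applies $y/2$ to the counter's register, and a decrement applies $2y$.
- A zero branch is split into two transitions through a fresh control state. They apply $2y-2$ and then $y+1$ to the counter's register.
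- Reading $b$ applies $y\mapsto2y-b$ to the data registers.

No transition leaves the halting state. Part 3 holds by inspection. For part 1, follow the machine on a binary expansion of $p$.

For part 2, note that every illegal move leaves $(-1,2)^d$. A wrong source produces $-1$, and so does $T_0$. Decrementing a zero counter produces $2$. Taking the zero branch at a positive counter produces at most $-1$.

So the orbit follows an infinite run on some digits $b_1,b_2,\dots$. After $n$ reads the data registers hold $2^n(p-\sum_{j\le n}2^{-j}b_j)$. They stay bounded, so $p=\sum_j2^{-j}b_j\in Z$. The clock makes the points distinct. ∎

### C.3 Chains of cover

Both classes use the same equally likely states: a start state $\omega_0$, a copy state, and states $e=0,\dots,M$. Let $\gamma=1/(3M+3)$ and define $c_1,c_2$ by the table.

| | $\omega_0$ | copy | $e=0,\dots,M$ |
|---|---|---|---|
| $c_1$ | $0$ | $-\gamma$ | $1$ |
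| $c_2$ | $-\gamma$ | $1$ | $-\gamma$ |

A random vector $y_i$ is *covered* if $\mathbb E[c_i(\omega)\mid y_i]\ge0$.

**Lemma C.3.** *Let $y_1,y_2$ be bounded, covered, and equal in the copy state, where they have support $\Sigma$. Then $\Sigma$ contains the support of $y_2$ in state $\omega_0$. For each $y\in\Sigma$, there are a state $e$ and a point $y'\in\Sigma$ such that $(y,y')$ is in the support of $(y_1,y_2)$ in state $e$.*

*Proof.* Let $\nu$ be the common distribution in the copy state, and let $\nu_i^\omega$ be the distribution of $y_i$ in state $\omega$. Being covered means that, as measures,
$$\sum_e\nu_1^e\ge\gamma\nu,\qquad \nu\ge\gamma\Big(\nu_2^{\omega_0}+\sum_e\nu_2^e\Big).$$
By the second inequality, $\Sigma$ contains the support of $y_2$ in every state. By the first, each $y\in\Sigma$ lies in the support of some $\nu_1^e$. By compactness, some $(y,y')$ then lies in the joint support in state $e$, and $y'\in\Sigma$. ∎

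A *plan* is a distribution of $(\omega,y_1,y_2)$ with $\omega$ uniform and $y_i\in[0,1]^d$, such that

- $y_2=(p,y^0)$ for some $p$ in state $\omega_0$;
- $y_2=y_1$ in the copy state;
- $y_2=T_ey_1$ in state $e$.

The value of $y_1$ in state $\omega_0$ is immaterial, since $c_1(\omega_0)=0$.

**Lemma C.4.**

1. *For each distribution $\lambda$ on $Z$, there is a plan with $p\sim\lambda$ in which $y_1$ and $y_2$ are covered.*
2. *Whether or not $Z$ is empty, there are a plan and a random vector $\bar y_1$ with $\mathbb E[y_1\mid\omega,\bar y_1]=\bar y_1$ such that $\bar y_1$ and $y_2$ are covered.*

*Proof.* Normalize the mass of each state to $1$. Call the $c_i$-weighted mass placed on a value of $y_i$ bidder $i$'s *balance* there. Covering means that balances are nonnegative, and balances add across the pieces of a construction.

For $e\ge1$, choose $\xi_e\in[0,1]^d$ with flag $1/2$ such that $\xi'_e=T_e\xi_e\in[0,1]^d$. Note that $T_0$ fixes every point with flag $1/2$.

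*Part 1.* Let $y(0),y(1),\dots$ be the orbit of $(p,y^0)$ from Lemma C.2, and let $e_t$ index the map used at step $t$. For all $t\ge0$, place

- mass $\lambda(dp)$ on $y_2=y(0)$ in state $\omega_0$;
- mass $\gamma^{2t+1}\lambda(dp)$ on $(y(t),y(t))$ in the copy state;
- mass $\gamma^{2t+2}\lambda(dp)$ on $(y(t),y(t+1))$ in state $e_t$.

All balances from this piece are zero. It uses at most half of the copy state and less than all of each state $e$.

Put the remaining mass of each state $e\ge1$ on $(\xi_e,\xi_e')$. Spread the rest of the copy state, and all of state $0$, equally over the $M$ pairs $(\xi_e',\xi_e')$. Bidder 2's balance at $\xi_e'$ is at least $1/(2M)-\gamma(1+1/M)>0$. Bidder 1's balance is at least $(1-\gamma)/M$ at $\xi'_e$ and is nonnegative at $\xi_e$.

*Part 2.* Take $p=0$, and let $\xi'_0$ be $(0,y^0)$ with its flag changed to $1/2$. Put all of each state $e\ge1$ on $(\xi_e,\xi'_e)$. Spread the copy state and state $0$ equally over the pairs $(\xi'_e,\xi'_e)$ for $e=0,\dots,M$, so that each has mass $3\gamma$.

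In the copy state, now replace $\xi_0'$ by three points of mass $\gamma$ each, obtained by setting its flag to $0$, $1/2$, and $1$. Set $\bar y_1=\xi'_0$ at these three points and $\bar y_1=y_1$ elsewhere.

With respect to $\bar y_1$, bidder 1's balance is $3\gamma(1-\gamma)$ at each $\xi'_e$ and positive at each $\xi_e$. Bidder 2's balance is $\gamma-\gamma=0$ at $(0,y^0)$, it is $\gamma-3\gamma^2$ at $\xi'_0$, and it is $2\gamma-3\gamma^2$ at the other $\xi'_e$. At the point with flag $1$ it is $\gamma$. All of these are nonnegative. ∎

### C.4 Proof of Theorem 3 for class (R)

**Step 1: Type distributions.** Let $\kappa=10^{-3}$ and $\eta=\kappa^{d+2}$. Each type has a *level* in $\{0,\dots,d+1\}$. Let $G_i(\ell|\omega)$ be the probability that bidder $i$'s level is at least $\ell$. Set $G_i(d+1|\omega)=\kappa^{d+1}$ and $G_i(d+2|\omega)=0$.

For $\omega\ne\omega_0$, let $y\mapsto\rho y+\beta$ be that state's map on register $\ell$, which is the identity in the copy state. Define recursively, for $\ell=d,\dots,1$,
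$$G_1(\ell|\omega)=(2+\rho-\beta)\kappa^\ell-\rho\,G_2(\ell+1|\omega),\qquad G_2(\ell|\omega)=\frac{(2+\rho-\beta)\kappa^\ell-G_1(\ell+1|\omega)}{\rho}.\tag{C.2}$$
In the start state, set $G_i(\ell|\omega_0)=2\kappa^\ell$ for $1\le\ell\le k$ and $G_i(\ell|\omega_0)=(2-y^0_\ell)\kappa^\ell$ for $k<\ell\le d$. Here $y^0$ is indexed by $k+1,\dots,d$.

For each map in (C.1), both $2+\rho-\beta$ and $(2+\rho-\beta)/\rho$ lie in $[2,6]$. Downward induction gives, in every state,
$$\kappa^\ell\le G_i(\ell|\omega)\le6\kappa^\ell,\qquad 1\le\ell\le d+1.\tag{C.3}$$

Levels $0$ and $d+1$ have one type each, with values $0$ and $d+1$. Each other level $\ell$ has three types, $\ell a$, $\ell b$, and $\ell c$. Types $\ell a$ and $\ell b$ each have probability $0.49\,G_i(\ell|\omega)$. Type $\ell c$ has probability $0.02\,G_i(\ell|\omega)-G_i(\ell+1|\omega)$, which is positive by (C.3).

**Step 2: Values.** We choose values so that ironed virtual values equal the following numbers. Let $\psi_i(\ell,\omega)=\ell$, except that $\psi_1(\ell,\omega_0)=\ell+\eta$ for $k<\ell\le d$. Let
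$$R_i(\ell|\omega)=\sum_{j\ge\ell}\psi_i(j,\omega)\big[G_i(j|\omega)-G_i(j+1|\omega)\big],$$
and set
$$v_i(\ell a,\omega)=\frac{R_i(\ell|\omega)}{G_i(\ell|\omega)},\qquad v_i(\ell b,\omega)=\frac{R_i(\ell|\omega)+\eta\,c_i(\omega)}{G_i(\ell|\omega)},\qquad v_i(\ell c,\omega)=\ell+8\kappa.$$
Let $\overline W=\mathbb E[\max_i\psi_i]$, where $\psi_i$ is evaluated at bidder $i$'s level and the state.

**Step 3: A revenue bound.** Fix a bidder and a belief $\mu$. Write $G_\ell$, $R_\ell$, and $c$ for the $\mu$-averages of $G_i(\ell|\cdot)$, $R_i(\ell|\cdot)$, and $c_i$. Because the probabilities of $\ell a$ and $\ell b$ are proportional to $G_i(\ell|\omega)$,
$$v(\ell a|\mu)=R_\ell/G_\ell,\qquad v(\ell b|\mu)=(R_\ell+\eta c)/G_\ell.$$
For $1\le\ell\le d$, let $H_\ell=\sum_{j>\ell}G_j$, which lies in $[\kappa^{\ell+1},7\kappa^{\ell+1}]$. Summation by parts gives $R_\ell-\ell G_\ell-H_\ell\in[0,\eta]$. Hence, for $\theta\in\{\ell a,\ell b\}$,
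$$\big|G_\ell\,(v(\theta|\mu)-\ell)-H_\ell\big|\le2\eta\le0.002\,H_\ell.\tag{C.4}$$
In particular, both of these values lie strictly between $\ell$ and $v(\ell c|\mu)=\ell+8\kappa$.

Let $\Psi(S)$ be the expectation under $\mu$ of $\psi_i\mathbf 1[\theta\in S]$. We compare $\operatorname{Rev}(S)$ with $\Psi(S)$ for every nonempty set $S=\{q>\tau\}$ that a monotone $q$ can have.

- If $S$ contains all types, then $\operatorname{Rev}(S)=0<\Psi(S)$.
- If $S$ is level $d+1$, then $\operatorname{Rev}(S)=\Psi(S)$.
- If $S$ consists of the levels from $\ell$ upward, with $1\le\ell\le d$, then $\operatorname{Rev}(S)=\Psi(S)+\eta\min\{0,c\}$.
- If $S$ consists of the levels above $\ell$, type $\ell c$, and exactly one of $\ell a$ and $\ell b$, then $f(S|\mu)=0.51\,G_\ell$. By (C.4), $\operatorname{Rev}(S)-\ell f(S|\mu)\le0.51\cdot1.002\,H_\ell<H_\ell$.
- If $S$ consists of the levels above $\ell$ and type $\ell c$, then $\operatorname{Rev}(S)-\ell f(S|\mu)=0.02\,G_\ell\cdot8\kappa\le0.96\,\kappa^{\ell+1}<H_\ell$.

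In the last two cases $\Psi(S)\ge\ell f(S|\mu)+H_\ell$, so $\operatorname{Rev}(S)<\Psi(S)$.

By Lemma C.1, the expected payment under an acceptable rule is at most the expectation of $\psi_iq_i$. Equality requires that $q_i$ be an increasing function of the level that vanishes at level $0$. If $q_i$ is positive at level 1, equality also requires $c\ge0$. Conversely, when $c\ge0$, every such $q_i$ has acceptable payments that give equality.

Averaging over signals and using (1), we obtain $W_{\rm cal}\le W_{\rm two}\le\overline W$.

**Step 4: Breaking ties.** Consider a rule that gives the good to the bidder with the higher level, and keeps it only when both levels are $0$. Let $\tau_\ell$ be the probability that bidder 1 wins when both are at level $\ell$, and let $q_i(\ell)$ be bidder $i$'s winning probability at that level. Suppressing $\omega$,
$$\big(1-q_1(\ell),\,1-q_2(\ell)\big)=\tau_\ell\big(G_2(\ell+1),\,G_1(\ell)\big)+(1-\tau_\ell)\big(G_2(\ell),\,G_1(\ell+1)\big).\tag{C.5}$$
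Define $y_1,y_2\in\mathbb R^d$ by
$$1-q_1(\ell)=\kappa^\ell(1+y_{1\ell}),\qquad 1-q_2(\ell)=\kappa^\ell(2-y_{2\ell}).\tag{C.6}$$
Let $P(q_2)$ be the first $k$ coordinates of $y_2$, read off the types $\ell a$.

For $\omega\ne\omega_0$, equation (C.2) says that both endpoints of the segment (C.5) lie on the line
$$\rho\,(1-q_1(\ell))+(1-q_2(\ell))=(2+\rho-\beta)\kappa^\ell.$$
By (C.6), this line is $y_{2\ell}=\rho y_{1\ell}+\beta$. The segment is the part of it where $1-q_1(\ell)\ge G_2(\ell+1)$ and $1-q_2(\ell)\ge G_1(\ell+1)$. By (C.3), two facts follow.

- Every point of the segment has $y_{1\ell}\ge-1+\kappa$ and $y_{2\ell}\le2-\kappa$.
- Every point of the line with $y_{1\ell},y_{2\ell}\in[0,1]$ is on the segment.

In state $\omega_0$, the choice $\tau_\ell=1$ gives $y_{2\ell}=y^0_\ell$ for $\ell>k$. For $\ell\le k$, every $y_{2\ell}\in[0,1]$ is attainable.

**Step 5: Necessity.** Suppose a calibrated mechanism earns $\overline W$. By Step 3, it almost surely gives the good to a bidder with the highest $\psi_i$ when that is positive, and keeps it otherwise. So Step 4 applies, with $\tau_\ell=1$ in state $\omega_0$ for $k<\ell\le d$.

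Since $q_i(1)\ge1-6\kappa>0$, Step 3 gives $\mathbb E[c_i\mid s_i]\ge0$. The vector $y_i$ is a function of $s_i$, so it is covered.

In Lemma C.3 we therefore have $\Sigma\subseteq[-1+\kappa,2-\kappa]^d$, and each $y\in\Sigma$ has some $T_ey\in\Sigma$. Every point $(p,y^0)$ in the support of $y_2$ in state $\omega_0$ thus starts an orbit in $\Sigma$. By Lemma C.2, $p\in Z$ and $\Sigma$ is infinite. This proves the "only if" direction of part 2, and also part 3.

**Step 6: Sufficiency.** Take a plan from Lemma C.4(1). Realize it by the tie-breaking probabilities of Step 4, splitting ties at level $d+1$ evenly. Winning probabilities increase in the level, because the higher level always wins.

Give bidder $i$ the signal $y_i$. The one exception is that in state $\omega_0$ bidder 1 is told the state and her winning probabilities. Each signal determines the bidder's winning probabilities and induces a belief with $c\ge0$. Attach to it the payments from Step 3. The resulting mechanism is calibrated, earns $\overline W$, and has $P(q_2)\sim\lambda$ in state $\omega_0$.

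For part 1, do the same with the plan from Lemma C.4(2), giving bidder 1 the signal $\bar y_1$ outside $\omega_0$. Since (C.6) is affine, condition (1) holds, and revenue is again $\overline W$. ∎

### C.5 Proof of Theorem 3 for class (I)

**Step 1: Types and values.** Let $b=10d+1$ and $n=b+3d$. Types are uniform on $\{1,\dots,n\}$. Set $v_i(\theta,\omega)=\theta$, except that $v_i(b,\omega)=b+1-c_i(\omega)$.

Call types up to $b$ *low* and the others *high*. For $\ell\le d$ and $j\in\{1,2,3\}$, write $\ell j$ for the type $b+3(\ell-1)+j$. Define $y_1,y_2\in\mathbb R^{3d}$ by
$$n\,q_1(\ell j)=10\ell+y_{1,\ell j},\qquad n\,q_2(\ell j)=10\ell-y_{2,\ell j}.$$
Let $P(q_2)=(y_{2,\ell1})_{\ell\le k}$.

**Step 2: Permitted decisions.** For each type profile and state we *permit* a nonempty subset of three decisions: sell to 1, sell to 2, or keep the good. Unless stated otherwise, only keeping is permitted. At a *contested* profile, exactly the two sales are permitted.

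Each high type has a *base*, which is a number of low rival types against which only a sale to her is permitted. The base of $\ell j$ is $10\ell$ for bidder 1. For bidder 2 it is $10\ell-1$ unless stated otherwise.

- In the copy state, the profiles $(\ell j,\ell j)$ are contested. This forces $y_1=y_2\in[0,1]^{3d}$.
- Suppose state $e$ acts on register $\ell$ by $\rho y+\beta$ with $\rho\in\{1,2,3\}$. Then the profiles $(\ell j,\ell1)$ with $j\le\rho$ are contested, and bidder 2's type $\ell1$ has base $10\ell-\rho-\beta$. This forces $y_{2,\ell1}=\sum_{j\le\rho}y_{1,\ell j}+\beta$.
- Suppose state $e$ acts on register $\ell$ by $y/2$. Then $(\ell1,\ell1)$ and $(\ell1,\ell2)$ are contested. This forces $y_{1,\ell1}=y_{2,\ell1}+y_{2,\ell2}$.
- In state $\omega_0$, bidder 2's types $\ell j$ with $\ell>k$ have base $10\ell-y^0_\ell$. This forces $y_{2,\ell j}=y^0_\ell$.

In each state, every high type not mentioned above is *free*. Against one further low type, both a sale to her and keeping the good are permitted. Her coordinate can therefore take any value in $[0,1]$.

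**Step 3: The seller's payoff.** Let
$$J_i(\theta,\omega)=\mathbf 1[\text{a sale to }i\text{ is permitted}]-\mathbf 1[\text{keeping is permitted}].$$
The permitted decisions are exactly those that attain $\max\{J_1,J_2,0\}$. Let $\psi_i=v_i$ for low types and $\psi_i=2\theta_i-n$ for high types. Set $w_i=J_i-\psi_i$ and $\overline W=\mathbb E[\max\{J_1,J_2,0\}]$.

Consider any mechanism that is feasible in the Myersonian benchmark, and average over the state and the rule. Participation bounds a low type's payment by the expectation of $v_iq_i$. For a high type, participation of type $b+1$ and the downward incentive constraints give
$$t_i(\theta)\le\theta q_i(\theta)-\sum_{b<\theta'<\theta}q_i(\theta').$$
Summing over types, revenue is at most $\mathbb E[\sum_i\psi_iq_i]$. So the seller's payoff is at most $\mathbb E[\sum_iJ_iq_i]\le\overline W$. Thus $W_{\rm My}\le\overline W$, and attaining $\overline W$ requires permitted decisions almost surely.

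**Step 4: Necessity.** Suppose a calibrated mechanism attains $\overline W$. Then $q_i(b)=0<q_i(b+1)$. By monotonicity, type $b$'s expected value is at most $b+1$, which says that $\mathbb E[c_i\mid s_i]\ge0$. So $y_1$ and $y_2$ are covered.

Monotonicity among high types makes $y_{1,\ell j}$ increasing in $j$ and $y_{2,\ell j}$ decreasing in $j$. In the copy state the three coordinates of each register are therefore equal, and we may regard $\Sigma$ as a subset of $[0,1]^d$.

For $y,y'\in\Sigma$, the relations of Step 2 for state $e$ reduce to $y'=T_ey$. As in Step 5 of Section C.4, Lemmas C.3 and C.2 give the "only if" direction of part 2, and also part 3.

**Step 5: Sufficiency.** Any plan can be realized by permitted decisions with $y_{i,\ell j}=y_{i\ell}$ for all $j$. Low types then never win, and winning probabilities increase in the type.

At any belief where the mean of $c_i$ is nonnegative, these winning probabilities are monotone. The payments of Lemma C.1 then attain the revenue bound of Step 3. So Lemma C.4(1) yields the required calibrated mechanisms, and Lemma C.4(2) yields $W_{\rm two}=W_{\rm My}=\overline W$. ∎

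### C.6 Proofs of the corollaries

*Proof of Corollary 1.* Given a Turing machine, let $Z=[0,1]$ if it never halts, and let $Z$ be empty otherwise. A program for $Z$ lists boxes covering the complement of $[0,1]$, and adds the box $(-1,2)$ if the machine halts.

By Theorem 3 and the existence of an optimum, $W_{\rm cal}=\overline W$ if the machine never halts, and $W_{\rm cal}<\overline W$ otherwise. Any of the stated algorithms would therefore solve the halting problem. ∎

*Proof of Corollary 2.* Apply Theorem 3 to a nonempty effectively closed $Z\subseteq[0,1]$ with no computable point. Suppose some program runs an optimal mechanism, and give it the state $\omega_0$.

Every finite string of tosses has positive probability. So every such string has an extension on which the program prints another term. For the same reason, the terms $x^1,\dots,x^n$ printed on a finite string satisfy $\|x^j-x\|\le2^{-j}$ for all $j\le n$, for some $x$ in the support of the rule.

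Searching for successive extensions therefore computes a point of the support. Applying $P$ to bidder 2's winning probabilities at that point gives a computable point of $Z$, a contradiction. ∎

*Proof of Corollary 3.* Let $Z$ be nonempty, compact, convex, and effectively closed. After a rational affine rescaling it lies in $[0,1]^k$, and Theorem 3 applies. The vector $\mathbb E[P(q_2)\mid\omega_0]$ is a rational affine function of the outcome. Over optimal outcomes it ranges over the means of distributions on $Z$, and these form $Z$.

Conversely, let $W_n$ be the largest payoff on $O_n$, and let $\Lambda=C(\max w-\min w)$. By Theorem 1, $W_n-\Lambda/n\le W_{\rm cal}\le W_n$ and $\bigcap_nO_n=O_{\rm cal}$. The optimal outcomes are therefore those that, for every $n$, lie in $O_n$ and have payoff at least $W_n-\Lambda/n$.

Taking finite intersections, we obtain a computable decreasing sequence of rational polytopes whose intersection is the optimal set. By compactness, an affine image of the optimal set is the intersection of the images of these polytopes. It is thus compact and convex. Its complement is the union of the rational open boxes that miss one of the images, and these boxes can be listed. ∎

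### C.7 Proof of Proposition 1

Let all type probabilities be multiples of $1/n$. Split each type into *tickets* of probability $1/n$. Given winning probabilities $q$, let $\Phi_q(j)$ be $n$ times the sum of the $j$ largest values of $q$ over tickets.

A rule on tickets can be averaged into a rule on types. So Border's theorem says that $(q_1,q_2)$ is feasible exactly when $\Phi_i=\Phi_{q_i}$ satisfy
$$\Phi_1(j)+\Phi_2(j')\le n(j+j')-jj'\qquad\text{for all }j,j'\in\{0,\dots,n\}.\tag{C.7}$$
A *quota* is an increasing concave function $\Phi$ on $\{0,\dots,n\}$ with $0\le\Phi(j)\le nj$. Let $\Pi_i(\mu,\Phi)$ be the largest expected payment of bidder $i$ under an interim rule that is acceptable at $\mu$ and has $\Phi_q\le\Phi$.

**Step 1: The value of a quota.** Order the tickets so that their values at $\mu$ satisfy $v_1\ge\dots\ge v_n$. Let $R(0)=0$ and $R(j)=jv_j/n$. By Lemma C.1, winning probabilities $q_1\ge\dots\ge q_n$ yield revenue $\sum_jR(j)(q_j-q_{j+1})$, where $q_{n+1}=0$.

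Let $\bar R$ be the least increasing concave majorant of $R$, and set $\bar R(n+1)=\bar R(n)$. Put
$$\alpha_j=\big(2\bar R(j)-\bar R(j-1)-\bar R(j+1)\big)/n\ \ge0.$$
Replacing $R$ by $\bar R$ and summing by parts twice bounds revenue by $\sum_j\alpha_j\Phi_q(j)\le\sum_j\alpha_j\Phi(j)$.

This bound is attained. Let $\Phi_q$ interpolate $\Phi$ linearly between $0$ and the points with $\alpha_j>0$, and let it be constant after the last of them. Then $\Phi_q\le\Phi$, and $q$ drops only at those points.

At each such point $\bar R(j)=R(j)$. Moreover $j=n$ or $v_j>v_{j+1}$, since $v_j=v_{j+1}$ would give $R(j-1)+R(j+1)\ge2R(j)$ and hence $\alpha_j=0$. So $q$ treats tickets of equal value alike, and
$$\Pi_i(\mu,\Phi)=\sum_j\alpha_j\Phi(j).\tag{C.8}$$

Each ordering of the types defines a polytope of beliefs at which values are weakly ranked in that order. On this polytope, $\Pi_i(\cdot,\Phi)$ is a maximum of linear functions over a fixed set of $q$'s. It is therefore convex there.

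**Step 2: Rounding.** Take a calibrated mechanism with posteriors $\mu_i$ and quotas $\Phi_i=\Phi_{q_i}$. Draw $U$ uniformly from $[0,1)$, independently of everything else. Form the functions $\lfloor\Phi_1+U\rfloor$ and $\lceil\Phi_2-U\rceil$. Their means over $U$ are $\Phi_1$ and $\Phi_2$. They satisfy (C.7), because its right side is an integer.

Let $\hat\Phi_1,\hat\Phi_2$ be their least concave majorants. These are quotas from a fixed finite set. They still satisfy (C.7), because its right side is affine in each argument. By (C.8), the expectation of $\Pi_i$ has not fallen. The posterior given $(\mu_i,\hat\Phi_i)$ is still $\mu_i$.

Next, use an additional signal drawn from $(\omega,\mu_i)$ to split $\mu_i$ into vertices of an ordering polytope that contains it. By convexity, the expectation of $\Pi_i$ again does not fall.

**Step 3: The linear program.** Consider distributions of $(\omega,\mu_1,\Phi_1,\mu_2,\Phi_2)$ over the finitely many states, vertices, and rounded quotas. Require that the marginal on states be $\mu_0$, that (C.7) hold on the support, and that $\Pr(\cdot|\mu_i,\Phi_i)=\mu_i$. Maximize $\mathbb E[\Pi_1+\Pi_2]$. This is a finite rational linear program, and by Step 2 its value is at least $W_{\rm cal}$.

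Conversely, take any feasible distribution. Offer bidder $i$ a fixed interim rule that attains $\Pi_i(\mu_i,\Phi_i)$. By (C.7), the two interim rules are jointly feasible at every realization. The resulting mechanism is calibrated, uses finitely many interim rules, and earns the program's objective. ∎

## D Omitted proofs from Section 5

*Proof of Theorem 4.*

**Inclusion.** Take a calibrated mechanism in the replica. Choose a group uniformly and let $x$ be its rule. Let $z_i$ consist of the name and the interim rule of its member in role $i$.

The name is uniform and independent of the state, the hidden variable, and the draw of groups and rules. Given the name, the state, and the hidden variable, the mean of $r_i(x,\omega)$ is therefore that agent's interim rule. This gives (1). Acceptability given $z_i$ is that agent's calibration constraint.

**Approximation.** Implement the target outcome as in Theorem 2. There are at most $B=|F^\Theta||Y|^N$ tuples $h=(x,z_1,\dots,z_N)$, and at most $L=N|Y|$ pairs $(i,z)$ of a role and a signal. Let $n=m-B-L(2B+1)$. We may assume $n>0$, since a large $C'$ handles the remaining $m$.

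To *round* a number means to replace it by a random adjacent integer with the same mean. Fix the state, and let $\pi_h$ and $\pi_{iz}$ be the conditional probabilities of $h$ and of $z_i=z$.

*The permanent draw.* Round $n\pi_{iz}$ to $n_{iz}$. Give label $z$ to $n_{iz}$ uniformly chosen agents in role $i$. This is possible because $\sum_zn_{iz}\le n+L\le m$. Unlabelled agents always receive the outside option.

A given agent has label $z$ with probability $n\pi_{iz}/m$. Her label therefore induces the same posterior as the signal $z$.

*Each play.* Round $n\pi_h$ and create that many *regular* groups with tuple $h$. Let $J$ be the number of their seats for role $i$ and signal $z$. Then $|J-n\pi_{iz}|\le B$.

Let $\alpha=n_{iz}/(n\pi_{iz}+B)\le1$, and round $\alpha J$ to $J'$. Since $\alpha J$ is at most each of the integers $J$ and $n_{iz}$, so is $J'$. Fill $J'$ uniformly chosen seats with uniformly chosen agents of label $z$.

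Each remaining agent with that label gets a group of her own, whose rule gives her $\sigma_i(z)$ and excludes the others. The number of these agents is
$$n_{iz}-J'\le\alpha(n\pi_{iz}+B-J)+1\le2B+1.$$
So at most $n+B+L(2B+1)=m$ groups have been created. Add groups that exclude everyone until there are $m$.

Seat the unlabelled agents in all vacant places, and replace their allocations by $\emptyset$. Their reports still enter the rules, so their partners are unaffected.

*Calibration.* Given the regular groups, each seat for $(i,z)$ is filled by a labelled agent with probability $\alpha$. By symmetry and (1), an agent with label $z$ has interim rule
$$\frac1{n_{iz}}\Big[\alpha\sum_{h:\,z_i=z}n\pi_h\,r_i(x,\omega)+(n_{iz}-\alpha n\pi_{iz})\,\sigma_i(z)\Big]=\sigma_i(z).$$
This holds in every state and for every permanent draw. The rule $\sigma_i(z)$ is acceptable at the posterior that the label induces, so the mechanism is calibrated.

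*The outcome.* In expectation there are $n$ regular groups, and before any exclusions they reproduce the target outcome. For each $(i,z)$, the expected number of their seats taken by unlabelled agents is
$$(1-\alpha)n\pi_{iz}\le n\pi_{iz}+B-n_{iz}\le B+1.$$
The distance from the target outcome is therefore at most
$$\frac{m-n+L(B+1)}{m}=\frac{B+L(3B+2)}{m}.\qquad∎$$
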